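# A short proof, and a correction, of the limit theorems for viscosity estimation in the stochastic primitive equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cialenco, Hu and Lin state consistency and asymptotic normality for several spectral estimators of the two viscosities in the stochastic primitive equations. We give a proof consisting of three short lemmas and one identity, under weaker hypotheses.

Their theorems cannot be proved exactly as printed, because the assertions about the estimator built on the lattice cone $|k'|=\sqrt q\,|k_3|$ are false in general. We prove all their other assertions at full strength. For a cone of bounded thickness we recover the printed parameter ranges, rate and covariance matrix. For the exact cone we find the threshold for consistency, and show that the rate at the likelihood weight is $N^{3/2+o(1)}$ rather than $N^2$.

## 1. Setting and results

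### The model

Give $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ normalized measure. Write points as $(x,z)$ and frequencies as $k=(k',k_3)\in\mathbb Z^3\setminus\{0\}$. Let $H$ be the space of mean-zero $L^2$ fields $v:\mathbb T^3\to\mathbb R^2$ that are even in $z$ and whose vertical average $\bar v$ is divergence free. Let $\mathcal P$ be the orthogonal projection onto $H$. Put
$$A_h=-\Delta_x,\quad A_z=-\partial_z^2,\quad \Lambda=(A_h+A_z)^{1/2},\quad \|v\|_r=\|\Lambda^rv\|,\quad |u|_T^2=\int_0^T\|u(t)\|^2dt,$$
and $H^r=\{v\in H:\|v\|_r<\infty\}$. For $\nu_h,\nu_z,\sigma_0>0$ and $f_0\in\mathbb R$, the equation is
$$dV+(LV+B(V))\,dt=\sigma_0\Lambda^{-\gamma}dW,\qquad V(0)=V_0. \tag{1}$$
Here $L=\nu_hA_h+\nu_zA_z+f_0J$, the operator $Jv=(v-\bar v)^\perp$ is skew-adjoint, and
$$B(v)=\mathcal P(v\cdot\nabla_xv+w\,\partial_zv),\qquad w=-\int_0^z\nabla_x\cdot v.$$
We write $\lambda_k=\nu_h|k'|^2+\nu_zk_3^2$.

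The noise is that of [1], written in a real basis so that $V$ is real. Thus $W=\sum_ke_kW_k$, with independent Brownian motions $W_k$ and $e_k=c_k\phi_k$. The function $\phi_k$ is $\cos(k'\cdot x)+\sin(k'\cdot x)$, multiplied by $\sqrt2\cos k_3z$ when $k_3\ne0$. The $c_k\in\mathbb R^2$ are arbitrary unit vectors, except that $c_k=k'^\perp/|k|$ when $k_3=0$.

The $\phi_k$ are orthonormal apart from the repetition $\phi_k=\phi_{k^*}$, where $k^*=(k',-k_3)$. So $Q=\sum_k\langle\cdot,e_k\rangle e_k$ satisfies $0\le Q\le2$. The number $\rho_k=\langle Qe_k,e_k\rangle$ equals $1$ if $k_3=0$ and $1+(c_k\cdot c_{k^*})^2$ otherwise. All Fourier multipliers below have real symbols invariant under $k\mapsto-k$ and $k\mapsto k^*$, so they commute with $J$ and $Q$.

Throughout, $V$ is a strong solution: it is adapted, solves (1), and for every $T$ satisfies
$$V\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\quad\text{a.s.}\tag{2}$$
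The solution in [1] is of this kind; for the existence theory see [5, 6, 7]. We use no other property of it. We take $V_0$ deterministic. The convergence statements extend to $\mathcal F_0$-measurable data by conditioning.

### The estimators

For $q,\tau>0$, consider the sets of frequencies
$$S^0=\{k_3=0\},\qquad S^1=\{k_3\ne0\},$$
$$\mathcal C_q=\{|k'|=\sqrt q\,|k_3|\},\qquad \mathcal C_{q,\tau}=\{0\le|k_3|-|k'|/\sqrt q<\tau\}.$$
For one of these sets $S$, let $S_N=\{k\in S:|k|\le N\}$. Let $P$ project onto the frequencies in $S_N$, and $P_N$ onto all $|k|\le N$. Put $A_S=A_h$ if $S=S^0$, and $A_S=A_z$ otherwise. Put
$$B_1=B(V),\qquad B_2=B(P_NV),\qquad B_3=0.$$
For a weight $\alpha$ and $j=1,2,3$, define
$$D^S=|A_S\Lambda^\alpha PV|_T^2,\qquad \chi^S=\frac{|(A_hA_z)^{1/2}\Lambda^\alpha PV|_T^2}{D^S},$$
$$\theta_j^S=-\frac1{D^S}\int_0^T\langle A_S\Lambda^{2\alpha}PV,\;dV+B_j\,dt\rangle,$$
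$$\nu^N_{hj}=\theta_j^{S^0},\qquad \nu^N_{zj}(S)=\theta_j^S-\chi^S\nu^N_{hj}.$$
The nine estimators of [1] are $\nu^N_{hj}$, $\nu^N_{zj}(S^1)$ and $\widehat{\nu^N_{zj}}=\nu^N_{zj}(\mathcal C_q)$.

Each process $\langle V,e_k\rangle$ has strictly increasing quadratic variation, so it vanishes on no time interval. Hence $D^S>0$ a.s. whenever $S_N\neq\emptyset$.

Set $\delta=\alpha-\gamma$. For $\delta>-1$ put
$$\beta=\frac{(2+\delta)^2}{\pi T(2+2\delta)},\qquad
\Sigma(u)=\beta\begin{pmatrix}2\nu_h&-2q\nu_h\\-2q\nu_h&\;2q^2\nu_h+u(q+1)(\nu_h+\nu_z/q)\end{pmatrix}.$$

### Previous results

Huebner and Rozovskii [4] developed spectral estimation for linear equations. Cialenco and Glatt-Holtz [2] treated the 2D Navier–Stokes equations by splitting the solution into a Gaussian part and a smoother remainder. Pasemann and Stannat [3] extended this to a class of semilinear equations.

For (1), the only results and proofs I know are those of Cialenco, Hu and Lin [1, Theorems 4.1 and 4.2]. They assume
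$$\gamma>4,\qquad V_0\in H^r\ \text{ for all }r<\gamma-\tfrac12, \tag{H}$$
and assert the following for every rational $q>0$.

* If $\alpha>\gamma-2$, the three estimators with $j=1$ are consistent. If also $\gamma>9/2$, so are the other six.
* If $\alpha>\gamma-1$, then $N^2\big(\nu^N_{h1}-\nu_h,\ \nu^N_{z1}(\mathcal C_q)-\nu_z\big)\Rightarrow\mathcal N(0,\Sigma(1))$.

The proof of their Lemma 3.3 replaces a sum over $\mathcal C_q$ by twice a sum over all $k'\in\mathbb Z^2$. This fails because $|k'|/\sqrt q$ is rarely an integer. Their variance computation also treats the $e_k$ as orthonormal, which is the case $\rho_k\equiv1$.

### New results

**Theorem 1.** *Let $\gamma>7/2$, $V_0\in H^{\gamma-1}$ and $q,\tau>0$.*

**(a)** *If $\alpha>\gamma-2$, then for $j=1,2,3$, in probability,*
$$\nu^N_{hj}\to\nu_h,\qquad \nu^N_{zj}(S^1)\to\nu_z,\qquad \nu^N_{zj}(\mathcal C_{q,\tau})\to\nu_z.$$

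**(b)** *Let $\alpha>\gamma-1$. Then $N^2(\nu^N_{h1}-\nu_h)\Rightarrow\mathcal N(0,2\beta\nu_h)$. Let $\bar\rho_N\in[1,2]$ be the average of $\rho_k$ over $(\mathcal C_{q,\tau})_N$ with weights $|k|^{4\delta+2}$. Along any sequence $N\to\infty$ on which $\bar\rho_N\to\rho$,*
$$N^2\big(\nu^N_{h1}-\nu_h,\ \nu^N_{z1}(\mathcal C_{q,\tau})-\nu_z\big)\Rightarrow\mathcal N\big(0,\Sigma(\rho(q+1)/\tau)\big).$$
*For orthonormal $e_k$ and $\tau=q+1$, this is exactly the limit printed in [1].*

**(c)** *If $\alpha>\gamma-1$, then $N^2\big(\nu^N_{h1}-\nu_h,\ \nu^N_{z1}(S^1)-\nu_z\big)\Rightarrow(\Xi,-\chi_*\Xi)$, where $\Xi$ has law $\mathcal N(0,2\beta\nu_h)$ and*
$$\chi_*=\int_0^1\frac{u^2(1-u^2)\,du}{\nu_h(1-u^2)+\nu_zu^2}\bigg/\int_0^1\frac{u^4\,du}{\nu_h(1-u^2)+\nu_zu^2}.$$

Part (c) is a by-product. Asymptotic normality of that estimator was not obtained in [1]. The next theorem shows that the exact cone does have to be changed.

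**Theorem 2.** *The cone $\mathcal C_3$ is empty, so its estimators are undefined. Suppose that $\mathcal C_q\ne\emptyset$, for example that $q=1$.*

**(a)** *Under the hypotheses of Theorem 1, $\nu^N_{zj}(\mathcal C_q)$ is consistent for $j=1,2,3$ if $\alpha\ge\gamma-3/2$.*

**(b)** *Assume (H) and $\alpha\ge\gamma-3/4$. There are numbers $\psi_N=N^{3/2+o(1)}$ such that $\psi_N(\nu^N_{z1}(\mathcal C_q)-\nu_z)\Rightarrow\mathcal N(0,1)$. In particular, $N^2|\nu^N_{z1}(\mathcal C_q)-\nu_z|\to\infty$ in probability.*

**(c)** *Assume (H) and fix $\alpha$. For all $T>0$ outside a closed nowhere dense set:*

* *if $\gamma-2<\alpha<\gamma-3/2$, then $\nu^N_{z1}(\mathcal C_q)$ is not consistent;*
* *if $\gamma-1<\alpha<\gamma-3/4$, then $N^2(\nu^N_{z1}(\mathcal C_q)-\nu_z)$ is not tight.*

### What makes the proof shorter

The argument in [1] uses fourteen lemmas and two propositions. We use none of them. There are three simplifications.

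1. We run one energy inequality with the bounded weight $\min(|k|,N)^s$. It gives the higher regularity of $V$, the bound on the remainder and both bounds on the nonlinear term. No Galerkin scheme or stopped moment bound is needed.
2. One Gaussian variance inequality handles every quadratic functional on every set of modes. It replaces the fourth-moment computations and the six shell-by-shell laws of large numbers.
3. The stochastic integrals are never split into linear and nonlinear parts. We need only their brackets, which are again quadratic functionals.

The splitting of $V$ comes from [2], and the use of the martingale central limit theorem follows [3]. Lemma 3 is a weighted form of the usual anisotropic product estimates [8, 9], and truncating a weight is a standard PDE device. A related variance bound for the observed information appears in [10].

Besides textbook inequalities, we use three classical facts.

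* **Martingale CLT.** Let $Z_N$ be continuous $\mathbb R^d$-valued local martingales starting at $0$. If $\langle Z_N\rangle_T$ tends in probability to a constant matrix $\Sigma$, possibly zero, then $Z_N(T)\Rightarrow\mathcal N(0,\Sigma)$. (Stop $u\cdot Z_N$ when its bracket reaches $u^\top\Sigma u+1$, and pass to the limit in $\mathbb E\exp(iu\cdot Z_N+\frac12\langle u\cdot Z_N\rangle)=1$.)
* A disc of radius $r$ centred at $0$ contains $\pi r^2+O(r^{2/3})$ points of $\mathbb Z^2$ [11]. We use this only to count $\mathcal C_{q,\tau}$.
* An integer $n$ has $O(n^\epsilon)$ representations as a sum of two squares, for every $\epsilon>0$ [12]. We use this only in Theorem 2.

Constants $c,C>0$ never depend on $N$ or $k$. The symbol $\sim$ means that the ratio tends to $1$, in probability if it is random.

## 2. The remainder gains one derivative

For $s\ge0$, let $M$ be the multiplier with symbol $m_k=\min(|k|,N)^s$. Note that $m_{\xi+\eta}\le2^s(m_\xi+m_\eta)$. Fix $a\in(2,\gamma-3/2)$.

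**Lemma 3.** *We have $\|MB(v)\|\le C\|v\|_{3/2}\|Mv\|_{3/2}$ and $\|MB(v)\|\le C\|v\|_a\|Mv\|_1$.*

*Proof.* Put $f(\xi)=|\xi||\hat v(\xi)|$. Since $w$ is odd in $z$, we have $\hat w(\xi)=0$ when $\xi_3=0$. Otherwise $|\hat w(\xi)|\le|\xi'||\hat v(\xi)|/|\xi_3|$. So the Fourier coefficients of $(v,w)$ are bounded by $f(\xi)/\max(1,|\xi_3|)$, and
$$|\widehat{MB(v)}(k)|\le2^s\sum_{\xi+\eta=k}\frac{(m_\xi+m_\eta)f(\xi)f(\eta)}{\max(1,|\xi_3|)}.$$
Let $F$ and $F_M$ be the functions on $\mathbb T^2$ with Fourier coefficients $\|f(\xi',\cdot)\|_{\ell^2(\mathbb Z)}$ and $\|(mf)(\xi',\cdot)\|_{\ell^2(\mathbb Z)}$.

Division by $\max(1,|\xi_3|)$ maps $\ell^2(\mathbb Z)$ boundedly into $\ell^1(\mathbb Z)$, and $\ell^1*\ell^2\subset\ell^2$. Hence the $\ell^2$ norm in $k_3$ of the right side is at most $C(\hat F*\hat F_M)(k')$. Therefore
$$\|MB(v)\|\le C\|FF_M\|_{L^2(\mathbb T^2)}.$$
For $r\ge0$ we have $\|F\|_{H^r(\mathbb T^2)}\le C\|v\|_{r+1}$ and $\|F_M\|_{H^r(\mathbb T^2)}\le C\|Mv\|_{r+1}$. The two claims follow from Hölder's inequality and the embeddings $H^{1/2}(\mathbb T^2)\subset L^4$ and $H^{a-1}(\mathbb T^2)\subset L^\infty$. ∎

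Let $U$ solve (1) with $B$ removed and the same initial value:
$$U(t)=e^{-tL}V_0+\sum_kU^k(t),\qquad U^k(t)=\sigma_0|k|^{-\gamma}\int_0^te^{-(t-u)L}e_k\,dW_k(u).$$
The $U^k$ are independent centred Gaussian processes, and $U^k$ takes values in $\mathbb R^2\phi_k$. We have $|\Lambda e^{-tL}v|_T\le C\|v\|$. For $E\in\{I,Q^{1/2}\}$, Itô's isometry gives
$$\mathbb E|EU^k|_T^2=\frac{\sigma_0^2}{|k|^{2\gamma}}\int_0^T(T-t)e^{-2\lambda_kt}\|Ee^{-tf_0J}e_k\|^2dt=\omega_k\,\frac{\sigma_0^2T\|Ee_k\|^2}{2\lambda_k|k|^{2\gamma}}, \tag{3}$$
where $\omega_k>0$ and $\omega_k\to1$ as $|k|\to\infty$.

Integration by parts gives $\sup_{t\le T}\|U^k(t)\|\le C|k|^{-\gamma}\sup_{t\le T}|W_k(t)|$. Since $\sum_k|k|^{2a-2\gamma}<\infty$, this bound and (3) show that $U\in L^\infty H^a\cap L^2H^{a+1}$ a.s. Interpolating here and in (2),
$$U\in L^4(0,T;H^{a+1/2}),\qquad V\in L^4(0,T;H^{3/2})\quad\text{a.s.}\tag{4}$$

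**Lemma 4.** *Let $R=V-U$. For each $s\ge0$ there is an a.s. finite random variable $K$, independent of $N$, such that*
$$|\Lambda^2MR|_T+|MB_1|_T+|MB_2|_T\le K\,|\Lambda MU|_T.$$

*Proof.* We have $R'+LR=-B_1$ and $R(0)=0$. Since $J$ is skew,
$$\frac d{dt}|\hat R(k)|^2+\lambda_k|\hat R(k)|^2\le\lambda_k^{-1}|\hat B_1(k)|^2.$$
Multiply by $m_k^2|k|^2$, integrate and sum. With $\nu=\min(\nu_h,\nu_z)$,
$$\|MR(t)\|_1^2+\nu\int_0^t\|MR\|_2^2\le\frac1\nu\int_0^t\|MB_1\|^2.\tag{5}$$
Every term is finite by Lemma 3 and (4), because $M$ is bounded.

First take $s=a-1$. The first bound of Lemma 3, interpolation and Young's inequality give
$$\begin{aligned}\nu^{-1}\|MB_1\|^2&\le C\|V\|_{3/2}^2\big(\|MR\|_1\|MR\|_2+\|U\|_{a+1/2}^2\big)\\&\le\nu\|MR\|_2^2+C\|V\|_{3/2}^4\|MR\|_1^2+C\|V\|_{3/2}^2\|U\|_{a+1/2}^2.\end{aligned}$$
By (4), (5) and Gronwall's lemma, $\sup_{t\le T}\|MR(t)\|_1$ is bounded uniformly in $N$. Letting $N\to\infty$ shows that $R$, and hence $V$, lies in $L^\infty(0,T;H^a)$.

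Now take any $s\ge0$. The second bound of Lemma 3, applied to $V$ and to $P_NV$, gives
$$\|MB_1\|^2+\|MB_2\|^2\le C\|V\|^2_{L^\infty H^a}\big(\|MR\|_1^2+\|MU\|_1^2\big).\tag{6}$$
Insert this in (5). Gronwall's lemma gives $|\Lambda^2MR|_T\le K|\Lambda MU|_T$. Integrating (6) then bounds the other two terms. ∎

## 3. One estimate for all quadratic functionals

Put $h_N(p)=\sum_{n=1}^Nn^p$. Then $h_N(p)\ge\max(1,N^p)$ and $h_N(p)\ge cN^{p+1}$.

**Lemma 5.** *Let $s\ge0$ and $p=2s-2\gamma+2$. Let $G$ be a multiplier with symbol $0\le g_k\le1$, and let $E\in\{I,Q^{1/2}\}$. Put $\Gamma=EG\Lambda^{s+2}P_N$ and $d_N=\mathbb E|\Gamma U|_T^2$. Then*
$$|\Gamma V|_T=d_N^{1/2}+O_P\big(h_N(p)^{1/2}\big),\qquad |\Lambda^sP_NB_j|_T=O_P\big(h_N(p)^{1/2}\big).$$

*Proof.* By (3),
$$\begin{aligned}\mathbb E|\Lambda MU|_T^2&\le C\|MV_0\|^2+C\sum_km_k^2|k|^{-2\gamma}\\&\le C\max(1,N^p)\|V_0\|_{\gamma-1}^2+C\sum_{n\ge1}\min(n,N)^{2s}n^{2-2\gamma}\le Ch_N(p).\end{aligned}$$
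Since $\Lambda^sP_N=P_NM$, Lemma 4 gives the bound on $B_j$, and also $|\Gamma R|_T=O_P(h_N(p)^{1/2})$.

It remains to treat $X=\Gamma U$, a Gaussian vector in $L^2(0,T;H)$. Its covariance is block diagonal, with one block for each set $\{k,k^*\}$ with $|k|\le N$. By (3), that block has trace at most $C|k|^p$. So all eigenvalues $y_n$ of the covariance are at most $Ch_N(p)$. If $x_n$ are the coordinates of $\mathbb EX$ in an eigenbasis, then
$$\operatorname{Var}|X|_T^2=\sum_n(2y_n^2+4y_nx_n^2)\le Ch_N(p)\sum_n(y_n+x_n^2)=Ch_N(p)\,d_N.$$
Hence $\mathbb E(|X|_T-d_N^{1/2})^2\le d_N^{-1}\operatorname{Var}|X|_T^2\le Ch_N(p)$. The case $d_N=0$ is trivial. ∎

In particular, $|\Gamma V|_T^2\sim d_N$ whenever $h_N(p)=o(d_N)$. By (3), the mean is
$$d_N=\frac{\sigma_0^2T}2\sum_{|k|\le N}\omega_k\,g_k^2\,\|Ee_k\|^2\,\frac{|k|^{p+2}}{\lambda_k}+\iota_N,\qquad0\le\iota_N\le C\|P_NV_0\|_{s+1}^2.\tag{7}$$
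Moreover,
$$h_N(p)+\iota_N=o(N^{p+2})\qquad\text{if }p>-2.\tag{8}$$
For $h_N$ this is clear. For $\iota_N$, apply dominated convergence to
$$N^{-p-2}\|P_NV_0\|^2_{s+1}=\sum_{|k|\le N}(|k|/N)^{p+2}|k|^{2\gamma-2}|\hat V_0(k)|^2.$$

## 4. Proof of Theorem 1

### The error identity

Substitute (1) into $\theta_j^S$. The Coriolis term drops out, because $J$ is skew and commutes with the multipliers. We obtain
$$\nu^N_{hj}-\nu_h=\varepsilon_j^{S^0},\qquad\nu^N_{zj}(S)-\nu_z=\varepsilon_j^S-\chi^S\varepsilon_j^{S^0},\qquad\varepsilon_j^S=\frac{Y_j^S-Z^S(T)}{D^S},\tag{9}$$
where
$$Y_j^S=\int_0^T\langle A_S\Lambda^{2\alpha}PV,B_1-B_j\rangle\,dt,\qquad Z^S(t)=\sigma_0\int_0^t\langle A_S\Lambda^{2\alpha-\gamma}PV,dW\rangle.$$
Note that $Y_1^S=0$ and $\langle Z^S\rangle_T=\sigma_0^2|Q^{1/2}A_S\Lambda^{2\alpha-\gamma}PV|_T^2$.

Let $g_k$ be the symbol of $A_S\Lambda^{-2}$ on $S$, and zero off $S$. Lemma 5 applies to three quantities:

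* to $D^S$, with $s=\alpha$ and $p=2\delta+2$; we call the corresponding mean $d_N^S$;
* to the numerator of $\chi^S$, with the same $s$ and $p$ and the symbol $|k'||k_3|/|k|^2$ on $S$;
* to $\sigma_0^{-2}\langle Z^S\rangle_T$, with $s=2\alpha-\gamma$ and $p=4\delta+2$, provided $2\alpha\ge\gamma$.

### A criterion for consistency

For each of the four sets $S$,
$$h_N(2\delta+2)=o(d_N^S)\quad\Longrightarrow\quad\varepsilon_j^S\to0\text{ in probability, for }j=1,2,3.\tag{10}$$
To see this, write $h=h_N(2\delta+2)$. Lemma 5 gives $D^S\sim d_N^S$. By Cauchy–Schwarz and Lemma 5,
$$|Y_j^S|\le(D^S)^{1/2}\,O_P(h^{1/2})=o_P(d_N^S).$$
Also
$$\langle Z^S\rangle_T\le2\sigma_0^2\max(1,N^{2\delta})D^S\le2\sigma_0^2hD^S=o_P\big((d_N^S)^2\big).$$
So $Z^S(T)/d_N^S\to0$, by the martingale CLT with zero limit. This proves (10).

### Counting modes

For $S=S^0$ and $S=\mathcal C_{q,\tau}$ we have $\#S_N\sim\kappa N^2$. Also $g_k\to g$ and $\lambda_k/|k|^2\to\mu$ as $|k|\to\infty$ in $S$. The constants are:

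| $S$ | $\kappa$ | $g$ | $\mu$ |
|---|---|---|---|
| $S^0$ | $\pi$ | $1$ | $\nu_h$ |
| $\mathcal C_{q,\tau}$ | $2\pi q\tau/(q+1)$ | $1/(q+1)$ | $(q\nu_h+\nu_z)/(q+1)$ |

Indeed, the points of $\mathcal C_{q,\tau}$ with $|k_3|=n$ form two copies of the annulus $\sqrt q(n-\tau)<|k'|\le\sqrt q\,n$. There are $4\pi q\tau n+o(n)$ of them, and each has $|k|=n\sqrt{q+1}+O(1)$.

For both sets, partial summation gives
$$\sum_{k\in S_N}|k|^p\sim\frac{2\kappa}{p+2}N^{p+2}\qquad(p>-2).\tag{11}$$

### Part (a)

Here $p=2\delta+2>-2$. By (7) and (11), $d_N^S\ge cN^{p+2}$ for large $N$ when $S$ is $S^0$ or $\mathcal C_{q,\tau}$. For $S^1$, the modes with $|k_3|\ge|k'|$ give $d_N^{S^1}\ge cN^{p+3}$. By (8) and (10), all the $\varepsilon_j^S$ tend to zero.

On $\mathcal C_{q,\tau}$ we have $|k'|^2\le qk_3^2$, so $0\le\chi^S\le q$. For $S^1$, Lemma 5 and (7) show that the numerator of $\chi^S$ is $O_P(N^{p+3})$, so $\chi^S=O_P(1)$. Now (9) proves (a).

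### Part (b)

Now $2\delta+2$ and $4\delta+2$ both exceed $-2$, and $2\alpha>\gamma$. Let $S$ be $S^0$ or $\mathcal C_{q,\tau}$, and read $\rho=1$ for $S^0$. Lemma 5 with (7), (8) and (11) gives
$$D^S\sim d_N^S\sim\frac{\sigma_0^2T\kappa g^2}{\mu(2\delta+4)}N^{2\delta+4},\qquad\langle Z^S\rangle_T\sim\frac{\rho\,\sigma_0^4T\kappa g^2}{\mu(4\delta+4)}N^{4\delta+4}.$$
In the same way $\chi^{\mathcal C_{q,\tau}}\to q$, since $|k'||k_3|/|k|^2\to\sqrt q\,g$ on that set.

The bracket of $N^2Z^S/d_N^S$ therefore tends to
$$\frac{2\pi\beta\rho\mu}{\kappa g^2}=\begin{cases}2\beta\nu_h,&S=S^0,\\[2pt] \beta\rho(q+1)^2(\nu_h+\nu_z/q)/\tau,&S=\mathcal C_{q,\tau}.\end{cases}$$
The two martingales are driven by disjoint families of the $W_k$, so their mutual bracket is zero. By the martingale CLT, $N^2(\varepsilon_1^{S^0},\varepsilon_1^{\mathcal C_{q,\tau}})$ converges to a pair $(\Xi,\Xi')$ of independent centred Gaussians with these variances.

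By (9), the scaled errors converge to $(\Xi,\Xi'-q\Xi)$, whose covariance is $\Sigma(\rho(q+1)/\tau)$. The first coordinate does not involve $\bar\rho_N$, so it converges along the full sequence.

### Part (c)

For $S=S^1$ we have $d_N^S\ge cN^{2\delta+5}$ and $\langle Z^S\rangle_T=O_P(N^{4\delta+5})$. The bracket of $N^2Z^S/d_N^S$ is thus $O_P(1/N)$, and $N^2\varepsilon_1^S\to0$.

After division by $N^{2\delta+5}$, the sums (7) for the numerator and denominator of $\chi^S$ are Riemann sums over the unit ball. Polar coordinates with $u=k_3/|k|$ give $\chi^S\to\chi_*$. Apply (9). ∎

## 5. The exact cone: proof of Theorem 2

If $k_1^2+k_2^2=3k_3^2$, then $3$ divides $k_1$ and $k_2$, and hence $k_3$. By descent, $\mathcal C_3=\emptyset$.

From now on $S=\mathcal C_q\ne\emptyset$. Then $\chi^S=q$, and $g_k=1/(q+1)$ on $S$. Let $d_N$ be any mean (7) with this symbol. We claim that
$$h_N(p)=o(d_N)\qquad\text{if }p\ge-1,\tag{12}$$
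and that, under (H),
$$d_N\le C_\epsilon h_N(p+\epsilon)\qquad\text{for every }\epsilon>0.\tag{13}$$

*Proof of (12).* Identify $\mathbb Z^2$ with $\mathbb Z[i]$, and fix $k^0=(\zeta,l)\in S$. For coprime positive integers $n_1,n_2$, the points
$$k=\big(\zeta(n_1+in_2)^2,\ l(n_1^2+n_2^2)\big)$$
belong to $S$, lie on distinct rays, and have $|k|=|k^0|(n_1^2+n_2^2)$. When $p\ge-1$, the positive multiples of one such $k$ contribute
$$|k|^p\,h_{\lfloor N/|k|\rfloor}(p)\sim h_N(p)/|k|$$
to $\sum_{\xi\in S_N}|\xi|^p$.

The sum of $(n_1^2+n_2^2)^{-1}$ over coprime pairs diverges, since multiplying it by $\sum_{n\ge1}n^{-2}$ gives the sum over all positive pairs. So $\sum_{\xi\in S_N}|\xi|^p/h_N(p)\to\infty$, and (7) gives (12).

*Proof of (13).* The cone has $O(n^\epsilon)$ points with $|k_3|=n$, and each has $|k|=n\sqrt{q+1}$. This bounds the sum in (7). Also
$$\iota_N\le C\|V_0\|^2_{\gamma-(1+\epsilon)/2}\max(1,N^{p+1+\epsilon})\le C_\epsilon h_N(p+\epsilon).$$

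**Part (a).** Here $2\delta+2\ge-1$. Combine (12), (10), (9) and Theorem 1(a).

**Part (b).** Both $2\delta+2$ and $4\delta+2$ are at least $-1$. By Lemma 5, (12) and (13), there are numbers $b_N$ such that
$$D^S\sim d_N^S=N^{2\delta+3+o(1)},\qquad\langle Z^S\rangle_T\sim b_N=N^{4\delta+3+o(1)}.$$
Put $\psi_N=d_N^S/b_N^{1/2}=N^{3/2+o(1)}$. The martingale CLT gives $\psi_N\varepsilon_1^S\Rightarrow\mathcal N(0,1)$. The other term in (9) is $O_P(N^{-2})$ by Theorem 1(b), so it is negligible.

**Part (c).** In both ranges $4\delta+2<-1$ and $2\alpha-\gamma>\gamma-4>0$. By Lemma 5 and (13), $\langle Z^S\rangle_T$ is bounded in probability for each $T$. It increases with $N$, so it has an a.s. finite limit. Hence $Z^S(T)\to Z_\infty(T)$ in probability, where
$$Z_\infty(t)=\sigma_0\sum_{k\in S}k_3^2|k|^{2\alpha-\gamma}\int_0^t\langle V,e_k\rangle\,dW_k$$
is a continuous local martingale.

Its bracket is strictly increasing, because $\langle V,e_k\rangle$ vanishes on no interval. So the set
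$$\mathcal T=\{T>0:Z_\infty(T)=0\text{ a.s.}\}$$
contains no interval. It is closed by continuity of $Z_\infty$. Let $T\notin\mathcal T$. Then $D^S\varepsilon_1^S=-Z^S(T)$ does not tend to zero in probability.

If $-2<\delta<-3/2$, Lemma 5 and (13) give $D^S=O_P(1)$. Thus $\varepsilon_1^S\not\to0$, while $\varepsilon_1^{S^0}\to0$.

If $-1<\delta<-3/4$, they give $D^S=O_P(N^{3/2})$. Thus $N^2\varepsilon_1^S$ is not tight, while $N^2\varepsilon_1^{S^0}$ is tight.

In both cases (9) finishes the proof. ∎
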